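\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmagain}{Theorem 1 (restated)}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\push{\texttt{push}\xspace}
\def\pull{\texttt{pull}\xspace}
\def\ex{\texttt{push\&pull}\xspace}
\def\whp{w.h.p.\xspace}
\def\wop{w.o.p.\xspace}
\def\B{\mathcal{B}}

\title{A Short Proof That Jumping-Push-Pull Breaks the $\log n$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jumping-Push-Pull algorithm of Avin and Els\"asser spreads a rumor in
$O(\sqrt{\log n})$ rounds in the random phone call model with direct
addressing. It tolerates $F=O(n/2^{\sqrt{\log n}})$ node failures and leaves
only $O(F)$ nodes uninformed. We give a short, self-contained proof of this
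theorem and of its bound on the bit complexity, using only the inequalities of
Markov and Chernoff. The idea is to cut the trees built by pointer jumping into
blocks of equal size. By symmetry the blocks are uniformly random, and their
expansion follows from one union bound. We also show that, at the highest
failure rates, the stated success probability requires a longer opening phase
than the original one. The asymptotic costs are unaffected.
\end{abstract}

\section{Introduction}

In rumor spreading, one of $n$ nodes, the \emph{source}, has a piece of
information that should reach all the others. In every round each node may call
one partner. The caller can send the rumor (\push), receive it (\pull), or both
(\ex). If partners are always drawn uniformly at random, as in the
\emph{random phone call model}, the task takes $\Theta(\log n)$ rounds
\cite{FG85,Pit87,KSSV00}.

Avin and Els\"asser \cite{AE} showed that $O(\sqrt{\log n})$ rounds are enough
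when a node may also call an address that it has learned. Their algorithm,
Jumping-Push-Pull (JPP), elects a sparse random set of \emph{leaders}. The other
nodes, called \emph{connectors}, find two leaders each by pointer jumping and
then carry the rumor from one to the other. The algorithm is easy to state, but
its analysis is involved. It bounds the sizes of the pointer trees from above by
a layered balls-into-bins argument and from below by a martingale. It then
controls how the trees intersect, follows two kinds of partly informed sets
through an induction, and ends with a coupling to the analysis of Karp et
al.~\cite{KSSV00}.

\subsection{Our contribution}

We analyze JPP without any of these steps. The algorithm opens with $T$ rounds
of \push, and we keep $T$ as a parameter.

\begin{theorem}\label{thm:main}
Suppose that $F=O(n/2^{\sqrt{\log n}})$ nodes other than the source fail, before
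or during the execution, and let $8\log\log n\le T=O(\sqrt{\log n})$. Then JPP
takes $O(\sqrt{\log n})$ rounds. With probability at least $1-n^{-2}-\eta$,
where
\[
  \eta=\left(\frac{8(F+2\log^2 n)}{n}\right)^{T/2},
\]
it informs all but $O(F)$ nodes and communicates
$O(n(\log^{3/2}n+b\log\log n))$ bits, where $b$ is the length of the rumor.
\end{theorem}

For $T\ge 6\sqrt{\log n}$ we have $\eta\le n^{-3+o(1)}$. So all guarantees of
\cite[Theorem~1]{AE} hold with high probability,\footnote{As in \cite{AE}, this
means probability $1-n^{-1-\Omega(1)}$, abbreviated \whp} over the whole range
of $F$. The choice made in \cite{AE} is $T=c\log\log n$ for a suitable constant
$c$. It gives $\eta\le n^{-4+o(1)}$ whenever $F\le n^{1-1/\log\log n}$, and in
particular when there are no failures. At the top of the range of $F$ it gives
only $\eta=2^{-\Theta(\sqrt{\log n}\log\log n)}$. This is the true order of the
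error: we show in Section~\ref{sec:disc} that the original statement needs a
larger $T$ there.

The proof rests on one observation. Let $d=2^{\sqrt{\log n}}$. There are only
$O(n/d)$ leaders, so if we cut the followers of every leader into \emph{blocks}
of size about $\sqrt d$, only $o(n)$ nodes are left over, however uneven the
trees are. Pointer jumping treats all connectors alike. Two runs of it therefore
give two independent, uniformly random families of blocks, and any small
collection of blocks from one family meets $\Omega(\sqrt d)$ times as many
blocks from the other. The rumor moves back and forth between the families and
reaches $\Omega(n)$ nodes in $O(\log n/\log d)=O(\sqrt{\log n})$ rounds. Since
this is already a constant fraction, the last phase of JPP can be analyzed
directly.

\section{Preliminaries - Model and Tail Bounds}\label{sec:prelim}

The network is the complete graph on $n$ nodes, and rounds are synchronous. Each
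node knows $n$ and has an address of $O(\log n)$ bits. In a round, a node calls
at most one other node, either a uniformly random one or one whose address it
has stored. It may answer any number of calls. The \emph{bit complexity} is the
total number of bits sent, where each call is also charged $O(\log n)$ bits for
opening the channel.

Logarithms are to base $2$, we write $d=2^{\sqrt{\log n}}$, and $n$ is
sufficiently large. An event holds \emph{with overwhelming probability} (\wop)
if its probability is $1-n^{-\omega(1)}$. We use only $O(\log n)$ such events,
so we may assume that all of them occur.

We need two standard forms of the Chernoff bound (see, e.g., \cite{DP09}). If
$X$ counts the successes in $m$ trials, each of which succeeds with probability
at least $p$ whatever the earlier outcomes, then
\begin{equation}\label{eq:low}
  \Pr[X\le mp/2]\le e^{-mp/8}.
\end{equation}
If $X$ is a sum of independent indicators with $\mathbb{E}X\le\mu$, and
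$0<\varepsilon\le1$ is a constant, then
\begin{equation}\label{eq:up}
  X\le(1+\varepsilon)\mu+\log^2 n\qquad\text{\wop}
\end{equation}

\section{Related Work}

Epidemic dissemination was proposed for replicated databases by Demers et
al.~\cite{Dem87}. Frieze and Grimmett \cite{FG85} and Pittel \cite{Pit87}
analyzed \push on the complete graph. Karp et al.~\cite{KSSV00} introduced the
median counter algorithm, which needs $O(n\log\log n)$ transmissions and is the
last phase of JPP. Later analyses of uniform gossip, including failures, were
given by Doerr and Kostrygin \cite{DK17} and by Mercier et al.~\cite{MHM17}.

The closest work after \cite{AE} is that of Haeupler and Malkhi \cite{HM14}. For
$b=\Omega(\log n)$ they achieve the optimal $O(\log\log n)$ rounds with $O(nb)$
bits, against failures that occur at the start. Theirs is a different algorithm,
and its analysis does not cover JPP. It merges clusters in $\Theta(\log\log n)$
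stages and, to bound the communication, controls the number and size of the
clusters at every stage. Our blocks resemble their \emph{ClusterResize}
operation, but they are formed once and exist only in the proof.

Several of our ingredients are known. Revealing a pointer path step by step is
taken from \cite{AE}, and the quadratic shrinking in Lemma~\ref{lem:pull} is
from \cite{KSSV00}. Bounding a tail through the probability that a whole random
sample is bad is a standard moment argument, used for instance in \cite{IK10}.
Our two families of blocks form a variant of the configuration model
\cite{Bol80}, and proving expansion by a union bound goes back to Pinsker
\cite{Pin73}.

\section{Jumping-Push-Pull via Random Blocks}

We recall the algorithm and then analyze its phases in order.

\subsection{Algorithm - The Five Phases}

Let $c\ge7$ be a constant. JPP \cite{AE} proceeds as follows.

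\begin{itemize}
\item[] \textbf{Phase 0} - For $T$ rounds, every informed node pushes the rumor
to a random node.

\item[] \textbf{Phase 1} - Every node independently becomes a leader with
probability $1/d$, and a connector otherwise.

\item[] \textbf{Phase 2} - There are five sub-phases of pointer jumping, each of
$c\sqrt{\log n}$ rounds. In the first round of sub-phase $j$, each connector $v$
calls a random node $r_j(v)$ and makes it its pointer. In every later round $v$
calls its pointer. If that node is a connector, $v$ adopts the pointer it held
after the previous round. If it is a leader, it says so, and the sub-phase
\emph{supplies} its address to $v$. Finally $v$ keeps the addresses from two of
the sub-phases that supplied one, chosen uniformly at random. If there are fewer
than two, it keeps what it has.

\item[] \textbf{Phase 3} - For $c\sqrt{\log n}$ rounds, every uninformed
connector calls one of its leaders at random, and informed leaders answer with
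the rumor. A connector that receives the rumor pushes it to its other leader in
the next round and makes no further calls in this phase. A connector that was
informed in Phase~0 makes its single push in the first round, to a random one of
its leaders.

\item[] \textbf{Phase 4} - For $c\sqrt{\log n}$ rounds, the nodes run \ex with
the median counter of \cite{KSSV00}.
\end{itemize}

In Phase~3 we have spelled out two details that \cite{AE} uses in its proofs:
connectors stop calling after their push, and those informed earlier also push
once.

The median counter has the states $A$ (uninformed), $B_1,\dots,B_K$, $C$ and
$D$, where $2\log\log n\le K=O(\log\log n)$. Informed nodes start in $B_1$. In
each round every node calls a random node. The \emph{partners} of a node are the
node it calls and the nodes that call it. Nodes in a state $B_i$ or $C$ send the
rumor and their state to all partners. The transitions are these.
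\begin{itemize}
\item A node in $A$ or $B_i$ that has a partner in $C$ moves to $C$.
\item Otherwise, a node in $A$ that receives the rumor moves to $B_1$. A node in
$B_i$ moves to $B_{i+1}$ if it has more partners in $B_i,\dots,B_K$ than in
$A,B_1,\dots,B_{i-1}$. Here $B_{K+1}$ means $C$.
\item After $K$ rounds in $C$, a node moves to $D$ and stops sending.
\end{itemize}

\subsection{Analysis of the Algorithm}

A node that fails stops calling and answering, without notice. The failing nodes
and their failure times are arbitrary, but independent of the random choices of
the algorithm, so we regard them as fixed. Let $S$ be the set of nodes that ever
fail, and let $F=|S|\le\kappa n/d$ for a constant $\kappa$. By \eqref{eq:up},
this covers the model of \cite{AE}, in which nodes fail independently with
probability $O(1/d)$. The source is not in $S$; some such assumption is clearly
needed. In \cite{AE}, a node whose pointer runs into a failed node is also
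regarded as failed. We do not count such nodes in $F$, which only strengthens
the conclusion.

Here is the plan. Lemma~\ref{lem:seed} provides $\log^2n$ informed nodes.
Lemma~\ref{lem:attach} shows that a constant fraction of the connectors reach a
leader, and Lemma~\ref{lem:expand} shows that the resulting blocks expand. From
this, Lemma~\ref{lem:spread} obtains $\Omega(n)$ informed nodes.
Lemmas~\ref{lem:pull} and~\ref{lem:stop} show that Phase~4 finishes the job and
then becomes quiet.

\begin{lemma}\label{lem:seed}
With probability at least $1-\eta$, at least $\log^2n$ nodes outside $S$ are
informed after Phase~0.
\end{lemma}

\begin{proof}
Let $I$ be the current set of informed nodes outside $S$. Call a round
\emph{bad} if it starts with $|I|<\log^2n$ and $|I|$ grows by a factor less than
$3/2$. In a round that starts with $|I|<\log^2 n$, reveal the calls of $I$ one
at a time. Each of them hits $S$, $I$, or the target of an earlier call with
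probability at most $p=(F+2\log^2n)/n$. The round is bad only if more than half
of the calls do so. By Markov's inequality this has probability at most $2p$,
whatever happened before. Since $(3/2)^{T/2}\ge\log^2n$, the conclusion can fail
only if at least $T/2$ rounds are bad. This has probability at most
$2^T(2p)^{T/2}=\eta$.
\end{proof}

Assume the conclusion of Lemma~\ref{lem:seed}. Note also that Phase~0 informs at
most $2^T=o(n)$ nodes.

We may implement the choice at the end of Phase~2 as follows. Each node draws a
random ordering of the five sub-phases in advance, and keeps the addresses from
the first two in this ordering that supply one. Call a node \emph{eligible} if
it is a connector outside $S$ and its ordering begins with $1,2$. An eligible
node keeps whatever sub-phases $1$ and $2$ supply, so we can ignore the other
three.

The nodes outside $S$ are eligible independently, each with probability at least
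$1/21$. By \eqref{eq:low}, \wop we can pick a set $U_0$ of
$\lfloor(\log^2n)/50\rfloor$ informed eligible nodes. Let $W$ consist of $U_0$
and all uninformed eligible nodes, and let $L$ be the set of leaders. By
\eqref{eq:low} and \eqref{eq:up}, \wop
\begin{equation}\label{eq:sizes}
  |W|\ge \frac n{50},\qquad |L\setminus S|\ge\frac n{3d},\qquad
  |L\cup S|\le(\kappa+3)\frac nd .
\end{equation}
From now on Phases~0 and~1, the orderings, $U_0$ and $W$ are fixed. The maps
$r_1$ and $r_2$ are independent of all this and of each other.

The \emph{walk} of a connector $v$ in sub-phase $j$ is
$v,r_j(v),r_j(r_j(v)),\dots$, stopped when it enters $L\cup S$ or after
$\lfloor d\rfloor$ steps. We say that $v$ is \emph{attached} if its walk ends in
$L\setminus S$, and we call this last node $f_j(v)$. No node of such a walk ever
fails. By induction on $i$, after round $i$ each connector on it points either
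$2^{i-1}$ steps ahead or at $f_j(v)$. As $\log d=\sqrt{\log n}$, the sub-phase
supplies $f_j(v)$ to $v$.

\begin{lemma}\label{lem:attach}
There is a constant $\alpha>0$ such that, for $j=1,2$, \wop at least $\alpha n$
nodes of $W$ are attached in sub-phase $j$.
\end{lemma}

\begin{proof}
Draw $m=\lceil\log^2n\rceil$ nodes from $W$ independently and uniformly. Follow
their walks one after another, revealing $r_j(u)$ only when it is needed. Call a
node \emph{fresh} if it is outside $L\cup S$ and has not been visited yet. The
walks visit at most $m(d+1)$ nodes. So by \eqref{eq:sizes}, at most
$\lambda n/d$ nodes are not fresh at any time, where $\lambda=\kappa+4$.

Whatever the earlier walks did, the next one starts at a fresh node with
probability at least $1/2$. Whenever it has just arrived at a fresh node, its
next step goes to $L\setminus S$ with probability at least $1/(3d)$, and to a
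fresh node with probability at least $1-\lambda/d$. Hence it ends in
$L\setminus S$ with probability at least
\[
  \frac12\sum_{t=0}^{\lfloor d\rfloor-1}
  \Bigl(1-\frac\lambda d\Bigr)^{t}\frac1{3d}\ \ge\ \frac{e^{-\lambda}}7=:a .
\]
So the probability that none of the $m$ nodes is attached is at most $(1-a)^m$.
This probability also equals $\mathbb{E}(1-x)^m$, where $x$ is the fraction of
$W$ that is attached. By Markov's inequality,
\[
  \Pr[x\le a/2]\le\frac{(1-a)^m}{(1-a/2)^m}\le(1-a/2)^m=n^{-\omega(1)} .
\]
Take $\alpha=a/100$.
\end{proof}

Put $k=\lfloor\sqrt d\rfloor$ and $N=\lfloor\alpha n/(2k)\rfloor$. A
\emph{block} of sub-phase $j$ is a set of $k$ nodes of $W$ that are attached to
the same leader in that sub-phase. Cutting the attached nodes of each leader
into blocks leaves at most $k|L|=o(n)$ nodes over. So by
Lemma~\ref{lem:attach}, \wop each of the two sub-phases has $N$ disjoint blocks.
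Condition on this, and let $\B_j$ be chosen uniformly at random among all
families of $N$ disjoint blocks of sub-phase $j$.

\begin{lemma}\label{lem:expand}
Let $\gamma=\alpha/10$ and $s^*=\lfloor N/(2k)\rfloor$. The following hold \wop
\begin{itemize}
\item[(a)] The set $U_0$ meets at least $\gamma|U_0|$ blocks of $\B_1$.
\item[(b)] For $j=1,2$ and all $1\le s\le s^*$, the union of any $s$ blocks of
$\B_j$ meets at least $\gamma sk$ blocks of $\B_{3-j}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi$ be a permutation of $W$, extended by the identity on the other nodes.
It fixes $L$ and $S$. So replacing $r_j$ by $\pi r_j\pi^{-1}$ preserves the
distribution of $r_j$ and maps blocks to blocks. Thus the distribution of $\B_j$
is invariant under $\pi$. Any family of $N$ disjoint $k$-subsets of $W$ is
mapped to any other by some $\pi$, so $\B_j$ is uniform among these families.
Moreover, $\B_1$ and $\B_2$ are independent, because $r_1$ and $r_2$ are and we
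conditioned on a separate event for each.

Fix $U\subseteq W$ with $|U|\le N/2$. To count the blocks of a uniform family
that $U$ meets, we may fix the family instead and draw the elements of $U$ from
$W$ without replacement. Before each draw at least $N/2$ blocks are untouched,
so the draw hits one of them with probability at least $Nk/(2n)\ge2\gamma$. By
\eqref{eq:low}, $U$ meets at least $\gamma|U|$ blocks except with probability
$e^{-\gamma|U|/4}$.

Taking $U=U_0$ gives (a). For (b), condition on $\B_j$ and let $U$ range over
the unions of $s$ of its blocks. There are at most $n^s$ of them, and
$k=\omega(\log n)$. So the probability that some union violates (b) is at most
$\sum_{s\ge1}n^se^{-\gamma sk/4}=n^{-\omega(1)}$.
\end{proof}

\begin{lemma}\label{lem:spread}
There is a constant $0<\delta<1$ such that \wop at least $\delta n$ nodes
outside $S$ are informed after Phase~3.
\end{lemma}

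\begin{proof}
Fix Phase~2 and families $\B_1,\B_2$ that satisfy Lemma~\ref{lem:expand}. Call a
block \emph{informed} if its leader is. Let every connector pick one of its
leaders at random in every round, whether or not it uses the pick. A node $v$ in
a block of $\B_j$ picks $f_j(v)$ with probability at least $1/2$, independently
of the past and of the other nodes. In particular, by (a), \wop some node of
$U_0$ informs a block of $\B_1$ in the first round.

Suppose that $s$ blocks of $\B_j$ are informed after round $t$, where
$1\le s\le s^*$. By (b), their union meets at least $\gamma sk$ blocks of
$\B_{3-j}$. Choose one node of the union in each of these blocks, and discard
the chosen nodes that lie in $U_0$. Since $|U_0|=o(k)$, at least $\gamma sk/2$
nodes remain. Each remaining node $v$ has the leaders $f_1(v)$ and $f_2(v)$, and
was uninformed when the phase began.

If $v$ picks $f_j(v)$ in round $t+1$, then it has the rumor by the end of that
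round. Whenever it first received the rumor, it got it from one of its leaders,
and it pushes it to the other one round later. So $f_{3-j}(v)$ is informed after
round $t+2$. By \eqref{eq:low}, \wop the number of informed blocks of $\B_{3-j}$
after round $t+2$ is at least
\[
  \gamma sk/8\ \ge\ s\,d^{1/3}.
\]

Since $d^{\sqrt{\log n}}=n$, at most $\lceil3\sqrt{\log n}\rceil$ such steps
give $s^*$ informed blocks in one family. One more step, with $s=s^*$, gives
$\gamma s^*k/8=\Omega(n/k)$ informed blocks. These contain $\Omega(n)$ nodes of
$W$. By \eqref{eq:low}, \wop a quarter of them pick the leader of their block in
the next round, and so have the rumor. All this takes at most $7\sqrt{\log n}$
rounds.
\end{proof}

We turn to Phase~4 and number its rounds from $1$. A counter rises by at most
one per round, so no node enters $C$ before the end of round $K$. Hence \emph{no
node is in state $D$ during the first $2K$ rounds}. In those rounds every
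informed node outside $S$ answers all calls with the rumor.

\begin{lemma}\label{lem:pull}
With probability $1-n^{-3+o(1)}$, all but $O(F)$ nodes are informed after round
$K$ of Phase~4.
\end{lemma}

\begin{proof}
Let $Y_t$ be the set of nodes that lie in $S$ or are uninformed after round $t$,
and let $y_t=|Y_t|$. These sets decrease, and $y_0\le(1-\delta)n$. For $t<K$, a
node of $Y_t\setminus S$ remains in $Y_{t+1}$ only if it calls into $Y_t$, which
has probability at most $y_t/n$. By \eqref{eq:up}, \wop
\[
  y_{t+1}\le F+\Bigl(1+\frac\delta2\Bigr)\frac{y_t^2}n+\log^2n
  \le\max\Bigl\{(1+\delta)\frac{y_t^2}n,\ M\Bigr\},
  \qquad M=\frac4\delta(F+\log^2n).
\]
So until $y_t$ drops to $M$, the quantity $(1+\delta)y_t/n$ is at most the
square of its previous value, and hence at most $(1-\delta^2)^{2^t}$. For
$t=K-3$ this bound is below $1/n$. Therefore $y_{K-3}\le M$.

If $F\ge\log^2n$, then $M=O(F)$ and we are done. Otherwise $M=O(\log^2n)$. The
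probability that some node of $Y_{K-3}\setminus S$ calls into $Y_{K-3}$ in each
of the next three rounds is then at most $M(M/n)^3=n^{-3+o(1)}$. If none does,
then $Y_K=S$.
\end{proof}

\begin{lemma}\label{lem:stop}
Given the conclusion of Lemma~\ref{lem:pull}, \wop the rumor is transmitted
$O(n\log\log n)$ times in Phase~4.
\end{lemma}

\begin{proof}
For $0\le i\le K$, let $Z_i$ be the set of nodes that lie in $S$ or are in one
of the states $A,B_1,\dots,B_i$ after round $K+i$. Thus $|Z_0|=O(F)=O(n/d)$.

Let $i<K$, and suppose that neither $v$ nor any of its partners in round $K+i+1$
lies in $Z_i$. Then $v$ has at least one partner, and all its partners are in
$B_{i+1},\dots,B_K$ or $C$. If $v$ is in $B_{i+1}$, it therefore advances, and
otherwise it is already beyond $B_{i+1}$. In both cases $v\notin Z_{i+1}$.

So every node of $Z_{i+1}$ is in $Z_i$, is called from $Z_i$, or calls into
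$Z_i$. The expected number of calls into a given set is at most its size. By
\eqref{eq:up}, \wop $|Z_{i+1}|\le4|Z_i|+\log^2n$, and hence
\[
  |Z_K|\le4^K(|Z_0|+\log^2n)\le\frac nd\,\log^{O(1)}n .
\]
Every node outside $Z_K$ is in state $D$ after round $3K$. From then on, the
rumor travels only over calls made from or into $Z_K$. By \eqref{eq:up}, \wop
there are at most $3|Z_K|+\log^2n$ such calls per round, and so $o(n)$ in the
rest of the phase. The first $3K$ rounds have at most $6Kn$ transmissions.
\end{proof}

The main theorem now follows by adding up the costs.

\begin{thmagain}
JPP takes $O(\sqrt{\log n})$ rounds. With probability at least $1-n^{-2}-\eta$,
it informs all but $O(F)$ nodes and communicates
$O(n(\log^{3/2}n+b\log\log n))$ bits.
\end{thmagain}

\begin{proof}
Every phase has $O(\sqrt{\log n})$ rounds. The error probabilities above sum to
at most $\eta+n^{-3+o(1)}$, and Lemma~\ref{lem:pull} bounds the number of
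uninformed nodes.

There are $O(n\sqrt{\log n})$ calls. Apart from the rumor, each costs
$O(\log n)$ bits for the channel, addresses and states, which gives
$O(n\log^{3/2}n)$ bits. The rumor itself is sent at most $2^T=o(n)$ times in
Phase~0. In Phase~3 it travels over at most two calls of each connector, so it
is sent $O(n)$ times. In Phase~4 it is sent $O(n\log\log n)$ times by
Lemma~\ref{lem:stop}. Each of these transmissions costs $b$ bits.
\end{proof}

\section{Discussion - The Length of Phase 0}\label{sec:disc}

The analysis in \cite{AE} takes for granted that $c\log\log n$ rounds of \push
inform $\log^2n$ nodes \whp This holds without failures. At the highest failure
rate allowed, however, the source may spend all of Phase~0 calling failed nodes,
and the later phases do not always recover.

\begin{proposition}
Let $T=O(\log\log n)$, and let each node other than the source fail at the start
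independently with probability $1/d$. With probability at least
$2^{-O(\sqrt{\log n}\log\log n)}=n^{-o(1)}$, at most $2n/d$ nodes fail and yet
JPP informs fewer than $n/2$ nodes.
\end{proposition}

\begin{proof}
All $T$ calls of the source in Phase~0 go to failed nodes with probability
$\mathbb{E}(F/(n-1))^T\ge d^{-T}$, by Jensen's inequality. Given this, the
source becomes a leader with probability $1/d$. With probability at least
$(1-1/(n-1))^{5(n-1)}\ge4^{-5}$, no connector then calls it in the first round
of any sub-phase. In that case nobody stores its address, and it is the only
informed node when Phase~4 begins.

Each round of Phase~4 multiplies the expected number of informed nodes by at
most $3$, so this expectation is $n^{o(1)}$ at the end. By Markov's inequality,
fewer than $n/2$ nodes are informed with conditional probability $1-o(1)$. The
unconditional probability is thus $\Omega(d^{-T-1})$. Finally,
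$\Pr[F>2n/d]=e^{-\Omega(n/d)}$ is negligible in comparison.
\end{proof}

For the original value of $T$ and this failure rate, the exponent of $\eta$ in
Theorem~\ref{thm:main} is therefore optimal up to a constant factor, and no
proof can give probability $1-n^{-1-\Omega(1)}$. Taking
$T=\lceil6\sqrt{\log n}\rceil$ gives that probability, at the price of
$O(\sqrt{\log n})$ more rounds and $n^{o(1)}$ more transmissions.

\end{document}
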